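\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\DeclareFontFamily{U}{mathx}{}
\DeclareFontShape{U}{mathx}{m}{n}{<-> mathx10}{}
\DeclareSymbolFont{mathx}{U}{mathx}{m}{n}
\DeclareMathAccent{\widecheck}{0}{mathx}{"71}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\VSH}{\widecheck{\mathrm{SH}}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\M}{\mathfrak{M}}

\theoremstyle{plain}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\newtheorem{keycor}[keythm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{eg}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the invertibility of the principal orbit in V-shaped symplectic cohomology}
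\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of the periodicity theorem of Gathercole and Simeonov: when the boundary of a Liouville domain has periodic Reeb flow, a cocycle whose leading term is the principal orbit acts invertibly on V-shaped symplectic cohomology. We compute a single structure constant. For an explicit choice of Hamiltonians, the principal orbit and its reverse are joined to the unit by exactly one pair of pants, which has zero energy and is regular. The theorem then follows from the five lemma. We also recover the application to positively monotone orbifold compactifications.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Scope of the paper and main results}

Let $W$ be a Liouville domain with connected boundary $Y$, and suppose that the Reeb flow on $Y$ is a circle action of period $1$. The Reeb orbits of period $1$ form a copy of $Y$. The class $1\in H^0(Y)$ of this family gives a Floer cochain $\check M_1$, called the \emph{principal orbit}. Its degree is $-2I$, where $I$ is the Maslov index of the circle action. We are concerned with multiplication by $\check M_1$ on the V-shaped symplectic cohomology $\VSH^\bullet(W)$ of \cite{CFO10}.

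\begin{eg}
The Milnor fiber $\{xy+z^p=1\}$ has such a boundary, with $I=1$. Its V-shaped symplectic cohomology has rank $p-1$ in every degree. The computation in \cite{GS26} finds two consecutive groups and obtains the others by multiplying with $\check M_1$.
\end{eg}

A Hamiltonian circle action defines an invertible element in Floer theory. This is due to Seidel \cite{Sei97}, and to Ritter \cite{Rit14} for symplectic cohomology. The Reeb flow need not extend over $W$, but Uebele \cite{Ueb19} carried out the construction in the symplectisation of $Y$, under index conditions which keep Floer curves out of the filling. Gathercole and Simeonov removed these conditions in the following result, the main theorem of \cite[Section 8]{GS26}. Our aim is to give it a simpler proof.

\begin{keythm}[Gathercole--Simeonov]\label{thm:main}
Let $W$ be a Liouville domain with periodic Reeb flow on its boundary and with $c_1(W)$ torsion. Let $H$ be a J-shaped Hamiltonian and let $\M\in\CF^{-2I}(H)$ be a cocycle such that
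\[
\M-\check M_1^H\in \CF^{-2I}_{[-1+\hbar,\infty)}(H).
\]
Then multiplication by $[\M]$ is an isomorphism
\[
\VSH^\bullet(W)\longrightarrow\VSH^{\bullet-2I}(W).
\]
In particular, $t\cdot x=[\M]\cdot x$ makes $\VSH^\bullet(W)$ a $\mathbb Q[t^{\pm1}]$-module.
\end{keythm}

The hypothesis says that the remaining terms of $\M$ are constant orbits or orbits of period less than $1$. It therefore does not depend on the value of the small constant $\hbar$. We also include a proof of the main application, which is again due to \cite{GS26}.

\begin{keycor}[Gathercole--Simeonov]\label{cor:monotone}
Let $(\mathcal X,\mathcal D)$ be an orbifold compactification of $W$ with cyclic quotient singularities, where $\mathcal D$ is a smooth orbifold divisor with trivial generic isotropy. Assume that $c_1(\mathcal X)=\lambda[\mathcal D]$ with $\lambda>1$. Then $\check M_1$ is a cocycle, and multiplication by it is an isomorphism
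\[
\VSH^\bullet(W)\longrightarrow\VSH^{\bullet-2(\lambda-1)}(W).
\]
Furthermore $\SH^\bullet(W)\cong\VSH^\bullet(W)$ for $\bullet<0$, so $\SH^\bullet(W)$ has the same periodicity in negative degrees.
\end{keycor}

\subsection{Main ideas and proof strategy}

As in \cite{GS26}, we filter by action and first treat the associated graded. There, the proof in \cite[Sections 6--8]{GS26} identifies multiplication by $\check M_1$ with rotation by the Reeb flow. For this it establishes a uniform lower bound on the energy of cylinders and pairs of pants which enter the filling, using estimates of Hein and Groman. It then builds Floer data adapted to the bound, and shows that rotation is compatible with the differential, the continuation maps and the product.

We do not determine the multiplication operator. The associated graded is a unital ring, so it is enough to find one element $\check M_{-1}$ with
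\begin{equation}\label{eq:intro}
\check M_1\cdot\check M_{-1}=\pm1 .
\end{equation}
As in \cite{Ueb19}, the candidate is the principal orbit run backwards. We choose Hamiltonians $H^+$ and $H^-$ for which $\check M_1$ and $\check M_{-1}$ are single orbits through the same point, and we take their concatenation as the output Hamiltonian. The unit is then represented by the loop which goes round the Reeb orbit and comes back. Its action is exactly the sum of the two input actions. Hence a pair of pants contributing to \eqref{eq:intro} has zero energy, and this determines it completely.

\begin{rem}
The concatenation model for the product is that of Abbondandolo and Schwarz \cite{AS10}. Pairs of pants of zero energy, and their automatic regularity in index zero, appear in the work of Seidel \cite{Sei15} and of \c{C}ineli, Ginzburg and G\"urel \cite{CGG20} on iterates of a fixed point. We apply their idea to an orbit and its reverse. For manifolds all of whose geodesics are closed, the associated graded of the loop homology ring was computed by Goresky and Hingston \cite{GH09}; see \cite{CHO20} for the relation with Uebele's theorem.
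\end{rem}

\subsection{Organisation of the paper}

Section \ref{sec:background} lists the results that we quote. These are the formal properties of filtered symplectic cohomology, valid for any Liouville domain, and the facts about local Floer cohomology which already underlie the definition of $\check M_1$. No result of \cite{GS26} is used. Section \ref{sec:pants} contains the computation, Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:cocycle} proves Corollary \ref{cor:monotone}.

\section{Background}\label{sec:background}

\subsection{Setup, conventions and notations}

We work over $\mathbb Q$, with the sign conventions of \cite{GS26}. Let $(W^{2n},\omega=d\theta)$ be a Liouville domain with connected boundary $Y$. On the completion $\widehat W$ we have the symplectisation coordinate $\rho$, extended by zero over the skeleton, and $Y=\{\rho=1\}$. Hamiltonian vector fields and actions are defined by
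\[
\omega(\,\cdot\,,X_H)=dH,\qquad \A_H(x)=\int_0^1H_t(x(t))\,dt-\int x^*\theta .
\]
The flow of $H$ is written $\phi_H^t$. The Reeb flow $g_t$ is the flow of $\rho$ on $\{\rho>0\}$, and we assume $g_1=\mathrm{id}$. A circle action on a compact manifold has finitely many isotropy groups, so there is an $N$ such that all Reeb periods lie in
\[
\Lambda:=\tfrac1N\mathbb Z .\qquad\text{We set}\qquad \hbar:=\tfrac1{4N}.
\]

Since $c_1(W)$ is torsion, we can fix a trivialisation $\eta$ of $(\det_{\mathbb C}TW)^{\otimes r}$ for some $r\geq 1$. It gives a grading $\deg=n-\mu_{CZ}\in\frac1r\mathbb Z$, in which a critical point of a $C^2$-small Morse function has degree equal to its Morse index. An orbit also has a \emph{parity}, namely $n-\mu_{CZ}$ modulo $2$ in any trivialisation of $TW$ along it. The number $I\in\frac1r\mathbb Z$ is the Maslov index of the loop $dg_t$ along $t\mapsto g_t(y)$, measured with $\eta$. It is independent of $y$ because $Y$ is connected. Composing a flow with the loop $g_t$ lowers degrees by $2I$.

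\subsection{Action filtration}

A time-dependent Hamiltonian is \emph{admissible} if it is negative on $Y$ and, outside a compact set, is an affine function of $\rho$ whose slope is positive and not a period. The Floer differential increases action, and so do the continuation maps for $H\le H'$. We write $\CF_{[a,b)}(H)$ for the subquotient spanned by the orbits with action in $[a,b)$. For $a<b$ outside $\Lambda$ one defines
\begin{equation}\label{eq:def}
\VSH_{[a,b)}=\varinjlim_H\HF_{[a,b)}(H),\qquad
\VSH(W)=\varinjlim_{a\to-\infty}\ \varprojlim_{b\to\infty}\VSH_{[a,b)} ,
\end{equation}
where $H$ runs over the non-degenerate admissible Hamiltonians, ordered pointwise. Using only Hamiltonians which are negative on all of $W$ gives $\SH_{[a,b)}$ and $\SH(W)$.

\begin{prop}[Action windows, {\cite[Section 2]{CFO10}, \cite[Section 2]{CO18}}]\label{prop:windows}
Let $a<b<c$ lie outside $\Lambda$.
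\begin{enumerate}
\item There is a long exact sequence
\[
\cdots\to\VSH^\bullet_{[b,c)}\to\VSH^\bullet_{[a,c)}\to\VSH^\bullet_{[a,b)}\to\VSH^{\bullet+1}_{[b,c)}\to\cdots .
\]
The group $\VSH_{[a,b)}$ vanishes if $[a,b)$ misses $\Lambda$, so in general it depends only on $[a,b)\cap\Lambda$.
\item $\VSH^\bullet_{[-\hbar,\hbar)}\cong H^\bullet(Y)$.
\item If $b<0$, the natural map $\SH_{[a,b)}\to\VSH_{[a,b)}$ is an isomorphism.
\end{enumerate}
\end{prop}

\subsection{The product}

Let $S$ be a pair of pants, and let $\beta$ be a closed $1$-form on $S$ equal to $dt$ on the two input ends and to $2\,dt$ on the output end. Let $(H_z)_{z\in S}$ be a family of Hamiltonians, negative on $Y$ and affine in $\rho$ at infinity. Assume that on the two inputs and the output $H_z\beta$ equals $H^+_t\,dt$, $H^-_t\,dt$ and $H^0_t\,dt$ respectively, where $H^+,H^-,H^0$ are admissible and non-degenerate. Given regular almost complex structures $J_z$, of contact type at infinity, the product $\mu:\CF(H^+)\otimes\CF(H^-)\to\CF(H^0)$ counts the rigid solutions $u:S\to\widehat W$ of
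\begin{equation}\label{eq:floer}
(du-X_H\otimes\beta)^{0,1}=0 .
\end{equation}
A solution with inputs $y_+,y_-$ and output $y_0$ has index $\deg y_0-\deg y_+-\deg y_-$, and its energy is
\begin{equation}\label{eq:energy}
\frac12\int_S|du-X_H\otimes\beta|^2=\A(y_0)-\A(y_+)-\A(y_-)+\int_S(d_SH)(u)\wedge\beta .
\end{equation}
The datum is \emph{split-monotone} if $d_SH\wedge\beta\le0$. In that case $\mu$ respects the action filtration.

\begin{prop}[Filtered product, {\cite[Section 10]{CO18}}; see also \cite{Rit13}]\label{prop:product}
The maps $\mu$ defined by split-monotone data are compatible with continuation maps. In the limit they define products
\begin{equation}\label{eq:product}
\VSH_{[a,b)}\otimes\VSH_{[a',b')}\longrightarrow\VSH_{[a+a',\,\min(a+b',\,a'+b))}
\end{equation}
(all endpoints lying outside $\Lambda$), which are independent of the data, commute with changes of window and induce the product on $\VSH(W)$. They are associative and graded commutative, with unit $1\in H^0(Y)$.
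\end{prop}

\begin{defn}[The associated graded ring]
For $c\in\Lambda$, let $\Rr_c=\VSH_{[a,b)}$ for any window with $[a,b)\cap\Lambda=\{c\}$. Applying \eqref{eq:product} to windows of the form $[c-\hbar,c+3\hbar)$ gives maps $\Rr_c\otimes\Rr_{c'}\to\Rr_{c+c'}$. They make $\Rr=\bigoplus_c\Rr_c$ an associative, graded commutative ring, whose unit is the non-zero element $1\in\Rr_0^0=H^0(Y)$.
\end{defn}

\subsection{Local Floer cohomology and principal orbits}

\begin{prop}[Invariance under loops, {\cite[Lemmas 2.6 and 2.8]{McL12}}]\label{prop:loop}
Let $G,G'$ be admissible, possibly degenerate, and let $Z\subset\widehat W$ be a compact connected set preserved by both flows. Suppose that the $1$-periodic orbits of $G$ with action in $[a,b]$ are exactly its trajectories in $Z$, and that they all have the same action, which lies in $(a,b)$. Suppose the same for $G'$ and $[a',b']$. Finally, suppose that $\phi_G^t=\gamma_t\circ\phi_{G'}^t$, where $\gamma_1$ is the identity near $Z$ and the loop $\gamma_t$ has Maslov index $j$ there. Then, for all sufficiently small non-degenerate perturbations $H$ of $G$ and $H'$ of $G'$,
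\[
\HF^{\bullet-2j}_{[a,b)}(H)\cong\HF^\bullet_{[a',b')}(H').
\]
\end{prop}

This statement involves only the differential, and the argument goes back to \cite{CFHW96}. The energy of the cylinders being counted tends to zero with the size of the perturbation, so by Gromov compactness they stay near $Z$. There they are matched by $u(s,t)\mapsto\gamma_t(u(s,t))$.

A \emph{J-shaped} Hamiltonian $H$ is a small non-degenerate perturbation of a function of $\rho$ which is negative on $W$, is a small negative constant below a thin collar of $Y$, is strictly convex on the collar, and is affine beyond it. Its orbits come from Reeb orbits of period $T>0$, or are constant, in which case we put $T=0$. The choices are made so that each orbit has action within $\hbar$ of $-T$. When the slope exceeds $1$, Morse--Bott theory \cite{Poz99}, \cite[Appendix B]{KvK16} gives
\[
H^{\bullet+2I}(Y)\cong\HF^\bullet_{[-1-\hbar,-1+\hbar)}(H)\xrightarrow{\ \cong\ }\SH^\bullet_{[-1-\hbar,-1+\hbar)} .
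\]

\begin{defn}[Principal orbit]\label{def:principal}
The cochain $\check M_1^H\in\CF^{-2I}(H)$ is the combination of orbits of period $1$ which represents $1\in H^0(Y)$ in this window. We denote its image in $\Rr^{-2I}_{-1}$ by $m$.
\end{defn}

By Proposition \ref{prop:windows}(3) we have $m\neq0$. Apart from its degree, this is all that we use about $m$.

\section{A pair of pants of zero energy}\label{sec:pants}

\subsection{Three cofinal families of Hamiltonians}

Let $U=\{\frac34<\rho<\frac54\}$, and fix the following smooth functions.
\begin{itemize}
\item A profile $v(\rho)$ which equals $(\rho-1)^2$ on $[\frac12,\frac32]$, is constant near $0$, is non-increasing on $[0,1]$, is convex on $[1,\infty)$ and has slope $2$ at infinity.
\item A function $\ell(\rho)$, supported in $(\frac12,\frac32)$, with $\ell=\rho-1$ on $U$ and $|\ell|\le|\rho-1|$ everywhere.
\item A function $f:\widehat W\to[0,1]$, supported in $U$, which near $Y$ is the pullback of a Morse function on $Y$ with a single local minimum $p$. Such a Morse function exists because $Y$ is connected.
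\item A function $\kappa:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$.
\end{itemize}
For a large irrational number $\nu$ and for $0\le\delta<1/\nu$, put
\[
F=\nu v-\tfrac1\nu+\delta f .
\]
Let $\psi^s$ be the flow of $\ell$. It preserves $\rho$ and agrees with $g_s$ on $U$. Thus $\psi^1$ is the identity on the support of $f$, and $F\circ\psi^1=F$. For $t\in[0,1]$ we define
\begin{equation}\label{eq:H}
H^\pm_t=F\circ\psi^{\mp\kappa(t)}\pm\kappa'(t)\,\ell ,
\end{equation}
\begin{equation}\label{eq:concat}
H^0_t=\begin{cases}2H^+_{2t},& t\le\frac12,\\ 2H^-_{2t-1},& t\ge\frac12 .\end{cases}
\end{equation}
Since $H^\pm_t=F$ for $t$ near $0$ and $1$, all three are smooth and periodic in $t$. They are negative on $Y$ and have irrational slopes, so they are admissible.

We treat them together as $H^k$, $k\in\{+1,-1,0\}$, and put $w=1$ for $k=\pm1$ and $w=2$ for $k=0$. As $\psi^1$ commutes with $\phi_F^t$, the flow of $H^k$ is
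\begin{equation}\label{eq:flow}
\psi^{\kappa_k(t)}\circ\phi_F^{wt}.
\end{equation}
Here $\kappa_\pm=\pm\kappa$, while $\kappa_0(t)$ equals $\kappa(2t)$ for $t\le\frac12$ and $1-\kappa(2t-1)$ for $t\geq\frac12$. In each case $\kappa_k(0)=0$ and $\kappa_k(1)=k$. The point $p$ is critical for $F$, so
\[
x_k(t)=g_{\kappa_k(t)}(p)
\]
is a $1$-periodic orbit of $H^k$. The orbit $x_0$ is the concatenation of $x_+$ and $x_-$, and therefore
\begin{equation}\label{eq:additive}
\A_{H^0}(x_0)=\A_{H^+}(x_+)+\A_{H^-}(x_-).
\end{equation}
Call a $1$-periodic orbit of $H^k$ \emph{central} if its action satisfies $|\A+k|\le3\hbar$.

\begin{prop}[Central orbits]\label{prop:orbits}
The following holds for all sufficiently large $\nu$.
\begin{enumerate}
\item If $\delta=0$, the central orbits of $H^k$ are its trajectories in $Y$. They have action $-k-w/\nu$.
\item If $\delta>0$ is small enough, the central orbits are the trajectories starting at the critical points $q$ of $f|_Y$. They are non-degenerate, satisfy $|\A+k|<\hbar$, and have degree $\mathrm{ind}(q)-2kI$.
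\end{enumerate}
In case (2), $x_k$ is thus the only central orbit of degree $-2kI$.
\end{prop}

\begin{proof}
(1) For $\delta=0$ we have $H^k_t=w(\nu v-\frac1\nu)+\kappa_k'(t)\ell$. A $1$-periodic orbit lies on a level of $\rho$ and follows the Reeb flow for a net time $T=w\nu v'+k\ell'\in\Lambda$. Its action is
\[
\A=w\nu\,(v-\rho v')+k(\ell-\rho\ell')-\tfrac w\nu .
\]
Outside $U$ we have $|v-\rho v'|\ge\frac1{16}$, while $\ell-\rho\ell'$ is bounded. So for large $\nu$ the central orbits lie in $U$. There the formulas become
\[
T-k=2w\nu(\rho-1),\qquad \A+k=-\tfrac{1+\rho}2\,(T-k)-\tfrac w\nu .
\]
If $\rho\ne1$, then $|T-k|\ge\frac1N=4\hbar$, and so $|\A+k|\ge\frac72\hbar-\frac2\nu>3\hbar$ for large $\nu$. On the level $\rho=1$ we have $T=k$, so every trajectory closes up, and $\A=-k-w/\nu$.

(2) Fix $\nu$. All closed orbits lie in a fixed compact set. By (1), the starting points of central orbits can therefore accumulate only on $Y$ as $\delta\to0$. Since $\psi^k$ is the identity on $U$, formula \eqref{eq:flow} shows that such a starting point lies on a $w$-periodic orbit $y(t)$ of $F$. The diameter of $y$ tends to zero with $\delta$, because $X_F$ vanishes on $Y$ when $\delta=0$.

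At a point of $Y$, the Hessian of $\nu v$ is $2\nu\,d\rho\otimes d\rho$. The symplectic group acts transitively on non-zero covectors, so a linear change of Darboux coordinates makes this Hessian as small as we like. Hence $Y$ is covered by finitely many Darboux balls in which $\|\nabla^2F\|<1$ for all small $\delta$. For small $\delta$ the orbit $y$ lies in one of these balls, and Wirtinger's inequality gives
\[
\|\dot y\|_{L^2}\le\tfrac w{2\pi}\|\ddot y\|_{L^2}\le\tfrac1\pi\|\dot y\|_{L^2}.
\]
So $y$ is a critical point of $F$ near $Y$, that is, a critical point $q$ of $f|_Y$. It is a non-degenerate critical point of $F$ of Morse index $\mathrm{ind}(q)$. Because $\|w\nabla^2F\|<2\pi$, it is also a non-degenerate orbit of $wF$, of degree $\mathrm{ind}(q)$ \cite{SZ92}. Composing with the loop $g_{\kappa_k(t)}$ lowers the degree by $2kI$. Conversely, each $q$ gives an orbit of $H^k$ of action $-k+w(\delta f(q)-\frac1\nu)$, which is within $\frac2\nu<\hbar$ of $-k$.
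\end{proof}

For each large $\nu$ we now fix a small $\delta>0$ and perturb $H^\pm$, always defining $H^0$ by \eqref{eq:concat}. The perturbations are $C^\infty$-small, compactly supported in $(0,1)\times\widehat W$, and vanish near the graphs of $x_\pm$. Their effect is to compose the time-one maps $\phi_\pm$ of $H^\pm$ with arbitrary small Hamiltonian diffeomorphisms supported away from $p$. The point $p$ is already a non-degenerate fixed point of $\phi_+$, $\phi_-$ and $\phi_-\circ\phi_+$. So a generic choice, first of $\phi_+$ and then of $\phi_-$, ensures:
\begin{equation}\label{eq:generic}
\begin{gathered}
H^+,\ H^-\text{ and }H^0\text{ are non-degenerate, and}\\
p\text{ is the only common fixed point of }\phi_+\text{ and }\phi_- .
\end{gathered}
\end{equation}
The orbits $x_k$ and the identity \eqref{eq:additive} are unchanged. The other central orbits are non-degenerate, so they move slightly and keep their degrees, and no new ones appear. From now on $H^k=H^k_\nu$ denotes the perturbed Hamiltonian.

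\begin{prop}[Properties of $H^k$]\label{prop:family}
If $\delta$ and the perturbations are chosen small enough for each $\nu$, then:
\begin{enumerate}
\item All central orbits satisfy $|\A+k|<\hbar$. The window complex $C(H^k)$ which they span is one-dimensional in degree $-2kI$, with generator $x_k$.
\item $x_+$ represents a non-zero cohomology class of $C(H^+)$ if and only if $x_-$ represents a non-zero cohomology class of $C(H^-)$.
\item Every admissible $K$ satisfies $K\le H^k_\nu$ for all sufficiently large $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Proposition \ref{prop:orbits}(2).

For (2), note that $H^\pm$ are small perturbations of the Hamiltonians \eqref{eq:H} with $\delta=0$. The flows of the latter differ by $\gamma_t=\psi^{2\kappa(t)}$, which near $Y$ is a loop of Maslov index $2I$. By Proposition \ref{prop:orbits}(1) we may apply Proposition \ref{prop:loop} with $Z=Y$. It gives $H^{-2I}(C(H^+))\cong H^{2I}(C(H^-))$, and the claim follows from (1).

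For (3), we have $\ell^2\le v$, so $|\kappa_k'\ell|\le\frac\nu2v+\frac{1}{2\nu}(\kappa_k')^2$. It follows that $H^k_\nu\ge\frac\nu2v-\frac C\nu$, with $C$ independent of $\nu$. Near $Y$, the function $K$ is bounded above by a negative constant. Away from $Y$, the function $v$ is bounded below by a positive constant and grows linearly. Hence $K\le\frac\nu2v-\frac C\nu$ for large $\nu$.
\end{proof}

\subsection{The product of an orbit with its reverse}

Take $S=\mathbb C\setminus\{\pm1\}$, with inputs at $\pm1$ and output at $\infty$. Define a branched double cover $(s,t):S\to\mathbb R\times\mathbb R/\mathbb Z$ by
\[
1-z^2=e^{-2\pi(s+it)},
\]
and let $\beta=dt$. The locus $\{t=0\}$ is the cross $\Gamma=(-1,1)\cup i\mathbb R$. Its complement has two components $S_\pm\subset\{\pm\mathrm{Re}\,z>0\}$, and $(s,t)$ identifies each of them with the strip $\mathbb R\times(0,1)$. As $s\to+\infty$, the strip $S_\pm$ closes up to form the input end at $\pm1$. As $s\to-\infty$, the two strips lie side by side and form the output end, which we parametrise so that $S_+$ comes first. Set
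\[
H_z=H^\pm_{t(z)}\ \text{ for }z\in S_\pm,\qquad H_z=F\ \text{ for }z\in\Gamma .
\]
This family is smooth, since $H_z=F$ near $\Gamma$. On the three ends it gives $H^+$, $H^-$ and $H^0$. It satisfies $d_SH\wedge\beta=0$, so it is split-monotone.

Call a map $u:S\to\widehat W$ \emph{horizontal} if $du=X_H\otimes\beta$. Such a map solves \eqref{eq:floer} for every choice of $J_z$.

\begin{prop}[The structure constant]\label{prop:pants}
For generic $J_z$ this datum is regular, and the coefficient of $x_0$ in $\mu(x_+,x_-)$ is $\pm1$.
\end{prop}

\begin{proof}
\textbf{Step 1: there is exactly one horizontal map.} A horizontal map is constant on the connected set $\Gamma$, with some value $y$. On $S_\pm$ it is then given by $(s,t)\mapsto\phi^t_{H^\pm}(y)$. Both edges of each strip lie on $\Gamma$, so $y$ is fixed by $\phi_+$ and by $\phi_-$. By \eqref{eq:generic}, $y=p$. Conversely,
\[
u_p(z)=x_\pm(t(z))\ \text{ for }z\in S_\pm,\qquad u_p|_\Gamma=p,
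\]
defines a horizontal map, which is smooth because it is constant near $\Gamma$. Its asymptotics are $x_+$, $x_-$ and $x_0$.

\textbf{Step 2: no other solution has these asymptotics.} By \eqref{eq:energy} and \eqref{eq:additive}, such a solution has zero energy. So it is horizontal, and equals $u_p$.

\textbf{Step 3: $u_p$ is regular.} Its index is $0-(-2I)-2I=0$, so it suffices to show that the linearised operator $D$ is injective. The expression $du-X_H\otimes\beta$ vanishes at $u_p$. Its linearisation there is therefore a well-defined connection $\nabla$ on $u_p^*T\widehat W$, and $D\xi=(\nabla\xi)^{0,1}$. On $S_\pm$, write $\xi=d\phi^t_{H^\pm}(\zeta)$, where $\zeta$ takes values in $T_p\widehat W$. In this symplectic trivialisation $\nabla$ is the ordinary derivative.

Suppose that $D\xi=0$, so that $\nabla_t\xi=J\nabla_s\xi$. On both strips,
\[
d\big(\omega(\xi,\nabla\xi)\big)=2\,\omega(\partial_s\zeta,\partial_t\zeta)\,ds\wedge dt=2\,|\nabla_s\xi|^2\,ds\wedge dt .
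\]
The $1$-form $\omega(\xi,\nabla\xi)$ is smooth on all of $S$. It decays exponentially on the ends, because the asymptotic orbits are non-degenerate. Stokes' theorem now gives $\nabla_s\xi=0$. Thus $\zeta$ is independent of $s$ and tends to zero as $s\to\infty$, and so $\xi=0$.

Finally, every solution other than $u_p$, whatever its asymptotics, is non-horizontal by Step 1. By unique continuation, $du-X_H\otimes\beta$ is then non-zero on a dense open set, and the usual Sard--Smale argument makes all these solutions regular for generic $J_z$. So the datum is regular, and the coefficient in question counts the single point $u_p$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{prop}[The principal orbit is invertible on the associated graded]\label{prop:unit}
The class $m$ of Definition \ref{def:principal} is invertible in $\Rr$.
\end{prop}

\begin{proof}
Compute $\Rr_{-1}$, $\Rr_1$ and $\Rr_0$ with the windows
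\[
[-1-\hbar,-1+3\hbar),\qquad[1-\hbar,1+3\hbar),\qquad[-2\hbar,2\hbar),
\]
which fit \eqref{eq:product}. The corresponding complexes of $H^+$, $H^-$ and $H^0$ are the complexes $C(H^k)$. By Proposition \ref{prop:family}(3), we can take $\nu$ so large that $m\in\Rr_{-1}^{-2I}$ is the image of a cocycle of $C(H^+)$, and $1\in\Rr_0^0$ is the image of a cocycle of $C(H^0)$.

Both classes are non-zero. By Proposition \ref{prop:family}(1), the two cocycles are $c_+x_+$ and $c_0x_0$ for some $c_+,c_0\in\mathbb Q^\times$. By Proposition \ref{prop:family}(2), $x_-$ is then a cocycle of $C(H^-)$. Let $m'\in\Rr_1^{2I}$ be its image. Proposition \ref{prop:pants} gives $\mu(x_+,x_-)=\pm x_0$ in $C(H^0)$, since $x_0$ is the only generator of degree $0$. Passing to the limit,
\[
m\cdot m'=\pm\frac{c_+}{c_0}\cdot1 .
\]
As $\Rr$ is graded commutative, $m$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
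All terms of $\M$ have action greater than $-1-\hbar$. So for split-monotone data, $\mu(\M,\cdot)$ is a chain map which lowers action by at most $1+\hbar$. For $a<b$ in $\Lambda+2\hbar$, these chain maps induce
\begin{equation}\label{eq:mult}
[\M]\cdot\ :\ \VSH^\bullet_{[a,b)}\longrightarrow\VSH^{\bullet-2I}_{[a-1-\hbar,\,b-1-\hbar)}=\VSH^{\bullet-2I}_{[a-1,\,b-1)} .
\end{equation}
Since they come from filtered chain maps, the maps \eqref{eq:mult} commute with the long exact sequences of Proposition \ref{prop:windows}.

The image of $\M$ in $\Rr_{-1}$ is $m$, by hypothesis. If $[a,b)$ contains a single point $c$ of $\Lambda$, the map \eqref{eq:mult} is therefore multiplication by $m$ from $\Rr_c$ to $\Rr_{c-1}$. This is an isomorphism by Proposition \ref{prop:unit}. By the five lemma and induction on the number of points of $\Lambda$ in $[a,b)$, the map \eqref{eq:mult} is an isomorphism for every finite window. Taking the limits in \eqref{eq:def}, multiplication by $[\M]$ is an isomorphism $\VSH^\bullet(W)\to\VSH^{\bullet-2I}(W)$. We let $t^{-1}$ act by its inverse.
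\end{proof}

\begin{rem}
In \cite{GS26}, $\VSH(W)$ is modelled by a completed telescope. The proof covers that model as well. Letting $a\to-\infty$ in \eqref{eq:mult} gives an isomorphism of the inverse systems $(\VSH_{(-\infty,b)})_b$, shifting $b$ by $1$. The conclusion follows from the five lemma and the natural Milnor sequence
\[
0\to{\varprojlim_b}^1\,\VSH^{\bullet-1}_{(-\infty,b)}\to H^\bullet(\widehat{\mathrm{tel}})\to\varprojlim_b\VSH^\bullet_{(-\infty,b)}\to0 .
\]
\end{rem}

\section{The cocycle $\M$ for monotone compactifications}\label{sec:cocycle}

It remains to deduce Corollary \ref{cor:monotone}. We follow the parity argument of \cite[Section 9]{GS26}. It needs only two inequalities on degrees, which we read off from the linearised Reeb flow.

\begin{prop}[Degree bounds]\label{prop:degrees}
Let $x$ be an orbit of period $T>0$ of a J-shaped Hamiltonian. Then $\deg x\le2n-1-2IT$. If $x$ has odd parity, then also $\deg x\ge1-2IT$.
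\end{prop}

\begin{proof}
The orbit $x$ comes from a component $Z$ of the fixed locus of $g_T$ in $Y$. Choose a Reeb-invariant compatible complex structure on the contact distribution, and a unitary trivialisation along the Reeb orbit. The linearised Reeb flow is then a path in $U(n-1)$. In a suitable basis it is homotopic, with fixed endpoints, to $\mathrm{diag}(e^{2\pi ia_1t},\dots,e^{2\pi ia_{n-1}t})$, $t\in[0,1]$. The Hamiltonian is convex in $\rho$, so the Morse--Bott index formula gives, in this trivialisation,
\[
n-\mu_{CZ}(x)=-2\sum_i\lfloor a_i\rfloor+j
\]
for an integer $0\le j\le\dim Z$. In particular, $x$ has the parity of $j$.

Put $\iota=\sum_i(a_i-\lfloor a_i\rfloor)$. Exactly $\frac12\operatorname{codim}_YZ$ of the $a_i$ are not integers, so $0\le2\iota\le2n-1-\dim Z$. The sum $\sum_ia_i$ is the total rotation of the determinant of the linearised flow. Passing to the grading defined by $\eta$ replaces this sum by the total rotation $\vartheta$ measured with $\eta$. Now $\vartheta$ is additive under iteration, and the $N$-th iterate of the Reeb orbit runs $NT$ times around the loop $g_t$. Hence $N\vartheta=NT\cdot I$, and
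\[
\deg x=-2IT+2\iota+j .
\]
Both inequalities follow.
\end{proof}

\begin{prop}\label{prop:closed}
If $I>0$, then $\check M_1^H$ is a cocycle, and $\SH^\bullet(W)\to\VSH^\bullet(W)$ is an isomorphism for $\bullet<0$.
\end{prop}

\begin{proof}
An orbit appearing in $d\check M_1^H$ has odd parity and degree $1-2I$. Its period $T$ is less than $1$, because $d$ increases action and $\check M_1^H$ is closed in its own window. But an odd orbit with $0\le T<1$ has degree at least $1-2IT>1-2I$. For $T>0$ this is Proposition \ref{prop:degrees}, and for $T=0$ the degree is an odd Morse index. So $d\check M_1^H=0$.

By Proposition \ref{prop:degrees}, the non-constant orbits have degree less than $2n-1$. The constant orbits contribute $H^\bullet(W)$, which vanishes above degree $2n-1$. Hence $\SH^j(W)=0$ for $j>2n-1$. For $\bullet<0$, both outer terms therefore vanish in the exact sequence of \cite{CFO10},
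\[
\SH^{2n-\bullet}(W)^\vee\to\SH^\bullet(W)\to\VSH^\bullet(W)\to\SH^{2n-1-\bullet}(W)^\vee .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
As in \cite{GS26}, a compactification presents $W$ as the complement of a tubular neighbourhood of $\mathcal D$, which is Poincar\'e dual to a positive multiple of the symplectic class. The boundary $Y$ is the normal circle orbibundle with its Boothby--Wang contact form. Near a generic point of $\mathcal D$, choose a normal coordinate $z$ with $\mathcal D=\{z=0\}$. Since $\rho$ increases towards $\mathcal D$, the Reeb flow is $z\mapsto e^{-2\pi it}z$. The class $[\mathcal D]$ is rationally non-zero, so this meridian is torsion in $H_1(W;\mathbb Z)$, and $I$ may be computed with any $\eta$.

For sufficiently divisible $r$, the line bundles $(\det T\mathcal X)^{\otimes r}$ and $\mathcal O(\mathcal D)^{\otimes r\lambda}$ are topologically isomorphic. The canonical section of the second gives a section $\eta$ of the first which is nowhere zero on $W$, so $c_1(W)$ is torsion. In our chart, $\eta$ is $z^{r\lambda}$ times a frame which extends across $\mathcal D$. Relative to that frame, $(\det dg_t)^{\otimes r}$ winds $-r$ times along the meridian, and $\eta$ winds $-r\lambda$ times. Hence
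\[
I=\frac{-r+r\lambda}{r}=\lambda-1>0 .
\]
By Proposition \ref{prop:closed}, Theorem \ref{thm:main} applies with $\M=\check M_1^H$, which gives the periodicity of $\VSH^\bullet(W)$. The map $\SH^\bullet(W)\to\VSH^\bullet(W)$ commutes with multiplication by $[\check M_1^H]$, and it is an isomorphism in negative degrees by the same proposition. This gives the last assertion.
\end{proof}

\begin{thebibliography}{CFHW96}

\bibitem[AS10]{AS10} A.~Abbondandolo and M.~Schwarz, \emph{Floer homology of cotangent bundles and the loop product}, Geom. Topol. 14 (2010).

\bibitem[CFHW96]{CFHW96} K.~Cieliebak, A.~Floer, H.~Hofer and K.~Wysocki, \emph{Applications of symplectic homology II: stability of the action spectrum}, Math. Z. 223 (1996).

\bibitem[CFO10]{CFO10} K.~Cieliebak, U.~Frauenfelder and A.~Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

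\bibitem[CGG20]{CGG20} E.~\c{C}ineli, V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Pseudo-rotations and holomorphic curves}, Selecta Math. 26 (2020), arXiv:1905.07567.

\bibitem[CHO20]{CHO20} K.~Cieliebak, N.~Hingston and A.~Oancea, \emph{Poincar\'e duality for loop spaces}, arXiv:2008.13161.

\bibitem[CO18]{CO18} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018), arXiv:1511.00485.

\bibitem[GH09]{GH09} M.~Goresky and N.~Hingston, \emph{Loop products and closed geodesics}, Duke Math. J. 150 (2009), arXiv:0707.3486.

\bibitem[GS26]{GS26} E.~Gathercole and B.~Simeonov, \emph{On the symplectic cohomology of orbifold divisor complements}, arXiv:2611.14449.

\bibitem[KvK16]{KvK16} M.~Kwon and O.~van Koert, \emph{Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. 48 (2016), arXiv:1310.0343.

\bibitem[McL12]{McL12} M.~McLean, \emph{Local Floer homology and infinitely many simple Reeb orbits}, Algebr. Geom. Topol. 12 (2012), arXiv:1202.0528.

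\bibitem[Po\'z99]{Poz99} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, in: Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser.~2, 196 (1999).

\bibitem[Rit13]{Rit13} A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013).

\bibitem[Rit14]{Rit14} A.~F.~Ritter, \emph{Floer theory for negative line bundles via Gromov--Witten invariants}, Adv. Math. 262 (2014).

\bibitem[Sei97]{Sei97} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

\bibitem[Sei15]{Sei15} P.~Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. 25 (2015).

\bibitem[SZ92]{SZ92} D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992).

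\bibitem[Ueb19]{Ueb19} P.~Uebele, \emph{Periodic Reeb flows and products in symplectic homology}, J. Symplectic Geom. 17 (2019), arXiv:1512.06208.

\end{thebibliography}

\end{document}
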